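# NON-EXPANDING HORIZONS, ENTROPY AND SHOCK WAVES TO ALL ORDERS IN STRING THEORY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine, to all orders in $\alpha'$, which null hypersurfaces of a string background can carry a gravitational shock wave. A background can be cut along a complete null hypersurface and reglued with a shift if and only if the hypersurface is non-expanding. No Killing vector is needed, and rotation and fluxes are allowed. The $\beta$-function equations then reduce to one linear equation for the shift, independently of how the shock is smoothed. Deterministic pulses of the tachyon or of the antisymmetric tensor provide sources. In the metric–dilaton sector the operator acting on the shift is, to all orders, the second variation of Wall's entropy. We give it explicitly for rotating horizons with torsion, and compute its first $\alpha'$-correction on Ricci-flat backgrounds. On a black brane the corrected operator is not the transverse Laplacian plus a potential, in any covariant scheme.

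## 1. Introduction

The gravitational field of a massless particle is a shock wave [1], which can be produced by cutting spacetime along a null hypersurface and regluing it with a shift [2]. In general relativity this has been carried out for static horizons with matter [3] and for the Kerr–Newman horizon [4]. The freedom to reglue is also known to exist on non-expanding horizons [5]. In string theory, shock waves receive no $\alpha'$-corrections in flat space [6] or in anti-de Sitter space [7].

Sfetsos [8] treated string backgrounds with metric $2A(u,v)\,du\,dv+g(u,v)h_{ij}dx^idx^j$, and a wider non-rotating class. He obtained the shift equation at one loop and generated its source by averaging over a random tachyon. He also argued, using operator products and a symmetry of the background, that the deformation is exactly marginal and that the equation keeps its form to all orders.

Higher-derivative corrections have since attracted attention because horizon shocks govern holographic chaos [9]. Dong, Wang, Weng and Wu [10] proved that on a static planar black hole the shock equation is exactly linear in general higher-derivative gravity. Extending [11], they showed for $f(\text{Riemann})$ Lagrangians that it coincides with the equation for extremal surfaces of the entropy, and proposed that this holds in all theories. Chua, Hartman and Weng [12] extended the equality to general higher-derivative terms, assuming a planar black hole, minimally coupled matter and the existence of a suitable pole-skipping mode. A canonical explanation in Einstein gravity is given in [13].

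All these higher-derivative results rest on isometries, whereas a generic non-expanding horizon has none [14]. Here we show that the field equations make symmetry unnecessary, and we obtain a condition that is necessary as well as sufficient. We also identify the shift operator with the second variation of the entropy without the assumptions of [10,12].

Three ingredients are borrowed. The first is the familiar view of a shock as a boosted weak field [1,9]. The second is Wall's entropy [15,16,17]. The third is the elimination of derivatives on a null hypersurface by means of the field equations, due to Hollands, Kovács and Reall [17] (see also [18]), of which we prove a version for forms of any degree.

Section 2 states the results and derives the shift equation. Section 3 contains explicit cases, and section 4 discusses the scope of the results. Appendix A lists some tensor components, appendix B treats the conditions on the hypersurface, and appendix C proves the relation to entropy.

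## 2. General formalism and results

Let $\mathcal N$ be a null hypersurface with complete generators and cross-section $\Sigma$ in a background of dimension $d\geq3$. In Gaussian null coordinates the metric $G_{\mu\nu}$ near $\mathcal N$ is

$$ds^2=2\,du\,dv+u^2W\,dv^2+4u\,\omega_i\,dx^idv+h_{ij}\,dx^idx^j . \tag{2.1}$$

Here $\mathcal N$ is $u=0$, $v\in\mathbb R$ is an affine parameter on it, and $W,\omega_i,h_{ij}$ depend on all coordinates. This is a choice of coordinates and places no restriction on the background.

The other fields are scalars, among them the dilaton $\Phi$ and possibly a tachyon $T$, and a collection of forms $F^A$. The collection contains the differentials of the scalars, the three-form $H$, and any other abelian field strengths, Ramond–Ramond fields included. All fields are formal power series in $\alpha'$ with smooth coefficients. Every equation and every limit is understood order by order.

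To introduce a shock we replace $v\to v+\vartheta f$ and $dv\to dv+\vartheta\,df$ in (2.1), where $f(x)$ is smooth. We take $\vartheta$ to be a smooth step function of $u/\epsilon$, whose $u$-derivative $\delta_\epsilon(u)$ is supported in the strip $|u|\leq\epsilon$. With $v+\vartheta f$ as the new coordinate, again called $v$, the metric becomes $G+k$, where

$$k=-2f\delta_\epsilon\,du\,G_{v\mu}dx^\mu+f^2\delta_\epsilon^2\,G_{vv}\,du^2 . \tag{2.2}$$

In the new coordinates the other fields keep their background form.

We say that the two sides *match* if $(v,x)\mapsto(v+f,x)$ preserves the scalars on $\mathcal N$ and the pull-backs of $G$ and $F^A$. This is the first junction condition. Without it the glued metric or a scalar is discontinuous, or some $dF^A$ contains a $\delta$-function.

The $\beta$-function equations [19], or the equations of the effective action in any covariant scheme, have the structure

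$$\begin{aligned}
&E_{\mu\nu}\equiv R_{\mu\nu}-\nabla_\mu\nabla_\nu\Phi-Q_{\mu\nu}+\alpha'P_{\mu\nu}=0,\\
&dF^A=Q^A+\alpha'P^A,\qquad \nabla\!\cdot\!F^A=\tilde Q^A+\alpha'\tilde P^A,\\
&Q_{\mu\nu}=\tfrac14H_{\mu\rho\lambda}H_\nu{}^{\rho\lambda}+\partial_\mu T\partial_\nu T+\dots
\end{aligned}\tag{2.3}$$

The dots stand for the usual stress tensors of the remaining forms and for terms proportional to $G_{\mu\nu}$. The $Q$'s are covariant polynomials in the undifferentiated forms. At each order in $\alpha'$ the $P$'s are covariant polynomials in the curvature, the forms and their derivatives. All coefficients may be smooth functions of the scalars. Potentials and the central charge deficit are counted as order zero. Nothing else about the $P$'s is needed in (I) and (II) below.

**(I) The hypersurface.** *Suppose that the leading coefficient of $f$ is non-zero on a dense subset of $\Sigma$. Then the two sides match if and only if*

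$$\partial_vh_{ij}=0,\qquad F^A_{v\,i_1i_2\dots}=0\qquad\text{at }u=0 . \tag{2.4}$$

In particular $\partial_v\Phi=0$ there. We call such a hypersurface *non-expanding*.

To include sources we add the pulses

$$\delta T=\sqrt\epsilon\;\tau(u/\epsilon,x),\qquad \delta B_{ij}=\sqrt\epsilon\;b_{ij}(u/\epsilon,x),\qquad \delta H=d\,\delta B . \tag{2.5}$$

The profiles $\tau(U,x)$ and $b_{ij}(U,x)$ are real, smooth and supported in $|U|\leq1$. Either may be zero.

**(II) The shift equation.** *Suppose that (2.4) holds. As $\epsilon\to0$, all components of the equations (2.3) for the deformed fields tend to zero as distributions, except for*

$$E_{uu}\;\longrightarrow\;\delta(u)\,\big(\mathcal Df-\varrho\big). \tag{2.6}$$

*Here $\mathcal D$ is a linear differential operator on $\Sigma$, independent of $v$ and of the smoothing. The source $\varrho$ is quadratic in the pulses and independent of $v$ and $f$. Thus the only equation to be solved, to all orders, is*

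$$\mathcal Df=\varrho,\qquad \varrho(x)=\int dU\Big[(\partial_U\tau)^2+\tfrac14\partial_Ub_{ij}\,\partial_Ub^{ij}\Big]+O(\alpha'). \tag{2.7}$$

For the third result we need the following fact from [15,16,17]. Take any covariant Lagrangian of the metric and a scalar. Write its metric Euler–Lagrange tensor as $e^\Phi E_{\mu\nu}$, up to a multiple of $G_{\mu\nu}$. Then there is a local functional $S$ of spacelike codimension-two surfaces such that, off shell, along any null hypersurface with affine parameter $\lambda$,

$$\frac{d^2S}{d\lambda^2}=-\int e^\Phi\sqrt h\;E_{\lambda\lambda}+\dots \tag{2.8}$$

The omitted terms are at least quadratic in quantities of positive boost weight with respect to $\partial_\lambda$, which vanish on a bifurcate Killing horizon. This is the integrated form of eq. (9) of [17]. In section 3.3 of that paper it is shown that $S$ can be chosen to depend on the surface alone, and not on the normalization of $\lambda$. The functional $S$ is $4G_N$ times Wall's entropy.

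Let $S[p,f]$ denote its value on the surface $u=p(x)$, $v=f(x)$ in the *undeformed* background.

**(III) The operator.** *On a non-expanding hypersurface, for compactly supported $p$ and $f$,*

$$\int_\Sigma e^\Phi\sqrt h\;p\,\mathcal Df=-\frac{\partial^2}{\partial s\,\partial t}S[sp,tf]\Big|_{s=t=0}. \tag{2.9}$$

*The same holds with further fields whenever a functional obeying (2.8) exists.*

At leading order such a functional exists for all the fields in (2.3). Indeed, Raychaudhuri's equation (A.1) gives (2.8) with $S=\int e^\Phi\sqrt h$.

Statements (I) and (III) are proved in appendices B and C. We now prove (II).

Call a component of a field, or any partial derivative of it, a *jet*. Its *weight* is the number of lower $v$ indices minus the number of lower $u$ indices, derivatives included. Upper indices count oppositely, so contractions preserve weight. The input from the field equations, proved in appendix B, is that

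$$\text{(2.4) implies that every jet of positive weight vanishes at }u=0 . \tag{2.10}$$

Let $X$ be a polynomial in background jets, of weight $w\geq0$. A monomial of positive weight contains a factor of positive weight. Hence $\partial_u^mX$ for $m<w$, and also $\partial_v\partial_u^wX$, vanish on $\mathcal N$. Therefore

$$X=u^w\hat X(x)+O(u^{w+1}), \tag{2.11}$$

with $\hat X$ independent of $v$. This relation takes the place of a boost isometry.

Say that an $\epsilon$-dependent tensor has *degree* $n$ if each of its jets of weight $w$ is $O(\epsilon^{n+w})$ in the strip, uniformly on compact sets of $(v,x)$. Equivalently, in the boosted coordinates

$$U=u/\epsilon,\qquad V=\epsilon v,$$

all its components and all their derivatives are $O(\epsilon^n)$ there. Degrees add under products.

By (2.11) the background has degree 0. The one-form $f\delta_\epsilon du$ has degree 0 and the vector $\partial_v$ has degree 1, so (2.2) has degree 1. The pulses (2.5), which we denote by $q$, have degree $\frac12$.

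From here on $k$ may be *any* perturbation of the fields that has degree 1, is supported in the strip, and satisfies $\int k_{uu}du\to-2f$ locally uniformly. This class includes (2.2) and $k=-2f\delta_\epsilon du^2$, for every choice of the step function.

At each order in $\alpha'$, any one of the field equations $E$ is a smooth function of finitely many jets. In the boosted coordinates these jets are bounded, and the boost does not change $\det G$. Taylor's theorem about the background, where $E=0$, then gives

$$E=E'[q]+E'[k]+\tfrac12E''[q,q]+\big(\text{degree }\tfrac32\big). \tag{2.12}$$

Every term is supported in the strip. A quantity that is supported there and is $O(\epsilon^{-1/2})$ tends to zero in $L^1_{\rm loc}$.

The whole of (2.12) has degree $\frac12$, so all its components of weight $\geq-1$ tend to zero. This covers every component of a form and every component of $E_{\mu\nu}$ other than $E_{uu}$. It also covers any supplementary equation that is a form, such as a self-duality condition. In $E_{uu}$, which has weight $-2$, the remainder is $O(\epsilon^{-1/2})$ and drops out as well.

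Consider the linear terms. As distributions $q\to0$ and $k\to-2f\delta(u)du^2$, because the components of $k$ other than $k_{uu}$ are bounded. The operator $E'$ has smooth coefficients that do not depend on $\epsilon$, so it commutes with these limits. On a $v$-independent perturbation with only a $uu$ component,

$$E'_{uu}=\sum_{m\geq0}\mathcal C_m\,\partial_u^mk_{uu}, \tag{2.13}$$

where $\mathcal C_m$ is a differential operator in $x$ whose coefficients have weight $m$. Now use (2.11), together with $u^m\delta^{(m)}=(-1)^mm!\,\delta$ and $u^{m+1}\delta^{(m)}=0$. The limit is $\delta(u)\mathcal Df$, with

$$\mathcal D=-2\sum_m(-1)^m\,m!\;\hat{\mathcal C}_m . \tag{2.14}$$

It remains to treat $E''_{uu}[q,q]$. This is a sum of terms

$$\epsilon\,X\,\partial_u^m\chi_1(u/\epsilon,x)\,\partial_u^n\chi_2(u/\epsilon,x),$$

where $\chi_1,\chi_2$ are pulse profiles or their $x$-derivatives, and $X$ has weight $m+n-2$. For $m+n<2$ the term is bounded and drops out. For $m+n\geq2$, eq. (2.11) shows that it equals

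$$\epsilon^{-1}\hat X\,U^{m+n-2}\partial_U^m\chi_1\partial_U^n\chi_2+O(1)\;\longrightarrow\;\delta(u)\,\hat X\int dU\,U^{m+n-2}\partial_U^m\chi_1\partial_U^n\chi_2 . \tag{2.15}$$

The sum of these limits is $-\delta(u)\varrho$. At order zero in $\alpha'$ only $-Q_{uu}$ contributes, which gives (2.7). This completes the proof of (II).

No product of distributions has been used, and no statistical average. The source arises as in the theory of high-frequency waves [20]. Since the pulse $b_{ij}$ suffices, the mechanism also operates in theories without a tachyon.

When there are no pulses and $\mathcal Df=0$, the convergence can be strengthened. Take $k=-2f\epsilon^{-1}\rho(U)du^2$, with $\rho$ even and of unit integral, and add the degree-one perturbation $\delta\Phi=\epsilon\,\zeta(U,x)$. The expansion (2.12) is now linear up to terms of degree 2. All components of the equations are therefore bounded, except possibly

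$$E_{uu}=\epsilon^{-1}\Big[-2\sum_mU^m\rho^{(m)}\hat{\mathcal C}_mf-\partial_U^2\zeta+\alpha'\sum_{j\geq0}U^j\partial_U^{j+2}\mathcal L_j\zeta\Big]+O(1), \tag{2.16}$$

where the $\mathcal L_j$ are differential operators in $x$.

The first sum is even in $U$ and has integral $\mathcal Df=0$. For even, compactly supported $\zeta$ the last sum is also even with zero integral. Any even function supported in $[-1,1]$ with zero integral is the second derivative of an even function supported in $[-1,1]$. Hence $\zeta$ can be chosen, order by order, to cancel the bracket. All field equations are then bounded uniformly in $\epsilon$ and vanish outside the strip, so they tend to zero in $L^p_{\rm loc}$ for every $p<\infty$.

Since (2.7) is linear, every multiple of a sourceless solution is again a solution. In this precise sense $-2\int d^2z\,f(x)\delta(u)\,\partial u\bar\partial u$ is an exactly marginal perturbation of the $\sigma$-model on any non-expanding hypersurface, if and only if $\mathcal Df=0$.

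Finally, suppose that $\mathcal N$ belongs to a bifurcate Killing horizon of all the fields, with bifurcation surface $\Sigma$. Then (2.10) follows from the symmetry, and (II) and (III) need no expansion in the couplings. The symmetry also removes the first variations of $S$ and its second variations of types $pp$ and $ff$. By (2.9), the linearized equations for an extremal surface are

$$\mathcal Df=0,\qquad\mathcal D^\dagger p=0, \tag{2.17}$$

where the adjoint is taken with the measure $e^\Phi\sqrt h$. With Wall's functional as the entropy, this proves the equality proposed in [10] for every Lagrangian of the metric and a scalar. The horizon may rotate and may have any shape.

## 3. Applications

In all the examples we evaluate (2.9). By (2.4), neither the induced metric nor the dilaton on the surface $u=sp$, $v=tf$ contains a term linear in $t$ alone. The coefficients of $st$ are

$$\delta h_{ij}=2\,\partial_{(i}p\,\partial_{j)}f+4p\,\omega_{(i}\partial_{j)}f+pf\,h_{ij,uv},\qquad\delta\Phi=pf\,\Phi_{,uv}. \tag{3.1}$$

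Thus the right-hand side of (2.9) is a first variation whenever $S$ depends only on the induced metric and the dilaton. We write $D_i$ and $\mathcal R_{ij}$ for the covariant derivative and the Ricci tensor of $h_{ij}$.

### 3.1. Rotating horizons with torsion

At leading order $S=\int e^\Phi\sqrt h$, and one integration by parts gives

$$\mathcal D_0f=e^{-\Phi}D_i(e^\Phi D^if)-2\omega^i\partial_if-cf,\qquad c=\partial_u\partial_v\ln(e^\Phi\sqrt h). \tag{3.2}$$

When $\omega$ is an exact one-form, this reproduces the one-loop equations of [8].

If $\Sigma$ is compact and $c>0$, the maximum principle shows that $\mathcal D_0$ has no kernel. Being elliptic of index zero, it is then invertible. In that case (2.7) has exactly one solution, to all orders in $\alpha'$, for each smooth source.

If only $G$, $H$ and $\Phi$ are present, $c$ can be expressed through data on $\Sigma$. Let $\eta_i=H_{uvi}$ and $H_\perp^2=H_{ijk}H^{ijk}$. Write the dilaton equation as $\nabla^2\Phi+(\nabla\Phi)^2-\frac16H^2=\Lambda$, where $\Lambda$ is proportional to the central charge deficit. Combining it with $h^{ij}E_{ij}=0$ and (A.4), we find

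$$\mathcal D_0=e^{-\Phi}(D_i-\omega_i)\,e^\Phi(D^i-\omega^i)+\tfrac14\eta^2-\tfrac12\Big[\mathcal R-2D^2\Phi-(D\Phi)^2-\tfrac1{12}H_\perp^2+\Lambda\Big]. \tag{3.3}$$

In pure gravity $-\mathcal D_0^\dagger$ is the stability operator of marginally trapped surfaces [21].

Two known cases serve as checks. For a Schwarzschild horizon of radius $r$, eq. (3.3) is $r^{-2}(\triangle_{S^2}-1)$, as in [2]. For the rotating BTZ black hole with curvature radius $L$ we have $\Lambda=\eta^2=4/L^2$. The sourceless shifts are then $e^{(\omega\pm1/L)y}$, where $y$ is proper length along the horizon.

### 3.2. Ricci-flat backgrounds at order $\alpha'$

Take a background of the critical bosonic string with $H=T=0$ which, at leading order, is Ricci-flat with constant dilaton. In a suitable scheme the Lagrangian is [22]

$$e^\Phi\Big[R+(\nabla\Phi)^2+\tfrac{\alpha'}4\big(R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2\big)\Big],$$

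up to terms containing both $\alpha'$ and derivatives of $\Phi$. Since $\nabla\Phi=O(\alpha')$, these terms affect $\mathcal D$ only at order $\alpha'^2$. For the same reason $e^\Phi$ may be treated as constant in the Gauss–Bonnet term.

To this accuracy the functional in (2.8) is that of Jacobson and Myers [23] (see eq. (23) of [17]),

$$S=\int e^\Phi\sqrt h\,\Big(1+\tfrac{\alpha'}2\mathcal R\Big). \tag{3.4}$$

Its variation is $\int e^\Phi\sqrt h\,(\frac12M^{ij}\delta h_{ij}+\delta\Phi)+O(\alpha'^2)$, where

$$M^{ij}=h^{ij}-\alpha'\big(\mathcal R^{ij}-\tfrac12\mathcal R\,h^{ij}\big). \tag{3.5}$$

Inserting (3.1) gives, on any non-expanding hypersurface,

$$\mathcal Df=e^{-\Phi}D_i\big(e^\Phi M^{ij}\partial_jf\big)-2M^{ij}\omega_i\partial_jf-\Big(\tfrac12M^{ij}h_{ij,uv}+\Phi_{,uv}\Big)f+O(\alpha'^2). \tag{3.6}$$

The fields in this formula are those of the corrected background.

### 3.3. Schwarzschild $\otimes\ \mathbb R^{22}$

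Here $\Sigma$ is the product of a two-sphere of radius $r$ with flat directions $y^a$, and $\omega=0$. Equation (3.6) becomes

$$\mathcal D=\frac1{r^2}\triangle_{S^2}+\Big(1+\frac{\alpha'}{r^2}\Big)\partial_a\partial_a-\text{const}+O(\alpha'^2). \tag{3.7}$$

The sourceless shifts $f=Y_{lm}\,e^{\mu_ly^1}$ therefore satisfy

$$\mu_l^2-\mu_0^2=\frac{l(l+1)}{r^2+\alpha'}+O(\alpha'^2). \tag{3.8}$$

The anisotropy in (3.7) can be checked without using the entropy. The two-loop term $\frac{\alpha'}2R_{u\alpha\beta\gamma}R_u{}^{\alpha\beta\gamma}$ of the $\beta$-function contains $2\alpha'R_{uiuj}R_u{}^i{}_v{}^j$. The shock contributes $\delta(u)D_iD_jf$ to $R_{uiuj}$, and Ricci-flatness gives $R_{uivj}=-\frac12\mathcal R_{ij}$. The second-derivative part of the equation is thus $(h^{ij}-\alpha'\mathcal R^{ij})D_iD_jf$. This agrees with (3.7) up to an overall factor.

The result (3.8) does not depend on the scheme. A covariant redefinition at order $\alpha'$ adds to the fields two-derivative tensors built from $R_{\mu\nu}$, $H$ and derivatives of $\Phi$. These vanish on the leading background, so $r$ is unchanged. The redefinition takes a smoothed shock to another perturbation of degree 1, and changes $f$ by a multiple of $\alpha'\mathcal D_0f$. For a sourceless shock this is $O(\alpha'^2)$.

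Equation (B.4) of [8], whose operator is the transverse Laplacian plus a potential, would give $l(l+1)/r^2$ in (3.8). Hence, for the wider class of backgrounds in [8], exact marginality survives to all orders but the one-loop form of the shift equation does not.

## 4. Concluding remarks and discussion

We have shown that a string background can be reglued with a shift precisely along its non-expanding null hypersurfaces. On these, the field equations force a boost-like behaviour of the fields even when there is no isometry. As a result all terms non-linear in the shift disappear, at every order in $\alpha'$. In the metric–dilaton sector the surviving operator can be read off from the entropy of surfaces in the undeformed background.

The results have three limitations.

First, they are perturbative in $\alpha'$, and the thin limit is taken at each order. We have not constructed a conformal field theory at finite $\alpha'$, and we say nothing about Regge effects in the scattering of shocks [9].

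Second, the smoothed configurations solve the equations in the limit $\epsilon\to0$. We have not constructed exact solutions of finite width.

Third, beyond leading order (III) relies on the existence of a covariant functional obeying (2.8), which we have quoted only for the metric and a scalar. Wall's functional agrees with holographic entanglement entropy [24] for $f(\text{Riemann})$ theories [15]. Their agreement in general is a separate question that we have not addressed. Statements (I) and (II) do not depend on either point.

It would be interesting to extract $\mathcal D$ at finite $\alpha'$ from coset models of rotating horizons. Through (2.9), this would suggest a definition of the second variation of the entropy where no derivative expansion is available.

## Appendix A. Tensors on the hypersurface

Let $K_{ij}=\frac12\partial_vh_{ij}$. On $\mathcal N$, Raychaudhuri's equation and $\nabla_v\nabla_v\Phi=\partial_v^2\Phi$ give

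$$E_{vv}=-\partial_v^2\ln(e^\Phi\sqrt h)-K_{ij}K^{ij}-Q_{vv}+\alpha'P_{vv}. \tag{A.1}$$

Let $I$ denote a set of transverse indices of the appropriate length. Then $Q_{vv}$ is a positive definite quadratic form in the components $F^A_{vI}$ other than $\partial_v\Phi$. Its coefficients depend on $h_{ij}$ and the scalars.

The only non-zero components of the inverse metric on $\mathcal N$ are $G^{uv}=1$ and $G^{ij}=h^{ij}$. In the next two formulas we keep only the terms of highest derivative order that contain no $\partial_i$, with coefficients evaluated on $\mathcal N$. For a form these are, up to signs,

$$\begin{aligned}
dF:&\qquad\partial_vF_I,\quad\partial_uF_I,\quad\partial_uF_{vI}-\partial_vF_{uI},\\
\nabla\!\cdot\!F:&\qquad\partial_vF_{uvI},\quad\partial_uF_{uvI},\quad\partial_uF_{vI}+\partial_vF_{uI}.
\end{aligned}\tag{A.2}$$

For the Ricci tensor, since the $G_{u\mu}$ are constant, they are

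$$\begin{aligned}
&2R_{ij}:\ -2\partial_u\partial_vh_{ij},&&2R_{ui}:\ \partial_u^2G_{vi},\\
&2R_{vi}:\ -\partial_u\partial_vG_{vi},&&2R_{uv}:\ \partial_u^2G_{vv}-h^{ij}\partial_u\partial_vh_{ij}.
\end{aligned}\tag{A.3}$$

When (2.4) holds, the complete expressions needed in section 3.1 are

$$\begin{aligned}
&R_{ij}=\mathcal R_{ij}-h_{ij,uv}+2D_{(i}\omega_{j)}-2\omega_i\omega_j,\\
&\nabla_i\nabla_j\Phi=D_iD_j\Phi,\qquad\nabla^2\Phi=2\Phi_{,uv}-2\omega^i\partial_i\Phi+D^2\Phi,\\
&H_{i\rho\lambda}H_j{}^{\rho\lambda}=H_{ikl}H_j{}^{kl}-2\eta_i\eta_j,\qquad H^2=H_\perp^2-6\eta^2 .
\end{aligned}\tag{A.4}$$

## Appendix B. Quantities of positive weight

Fix a solution of (2.3), without assuming (2.4). Let $Y$ stand for any of the weight-one quantities $\partial_vh_{ij}$ and $F^A_{vI}$ on $\mathcal N$.

Let $\mathcal A_w$ consist of the restrictions to $\mathcal N$ of power series in $\alpha'$ whose terms are polynomials of weight $w$ in the jets. Smooth functions of the scalars and of $\det G$ are allowed as coefficients. We claim that for $w>0$ every $X\in\mathcal A_w$ has the form

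$$X=\sum c\;\partial_v^a\partial_x^\gamma Y,\qquad c\in\mathcal A_{w-1-a}, \tag{B.1}$$

with finitely many terms at each order in $\alpha'$. Setting $Y=0$ then gives (2.10).

Write $X\simeq0$ if $X$ has the form (B.1) modulo $\alpha'\mathcal A_w$. It suffices to prove $X\simeq0$ for all $X$ of positive weight, since the argument can then be repeated on the remainder. The relation is preserved by $\partial_i$ and by multiplication with any polynomial in the jets. So it is enough to consider single jets.

Assign *level* $n$ to the $n$-th derivatives of the metric and to the $(n-1)$-th derivatives of a form. We use induction on the level. By (2.1), a positive-weight jet of level at most one either vanishes on $\mathcal N$ or is one of the $Y$.

Let $n\geq2$, and assume the claim at lower levels. A positive-weight jet of level $n$ that contains $\partial_i$ is $\simeq0$, because it is a transverse derivative of a lower one.

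For the other jets, apply $\partial_u^b\partial_v^a$ with $a+b=n-2$ to a component of (2.3), in such a way that the total weight is positive. The $\alpha'P$ terms are $\simeq0$ by definition. The products of lower-level jets, which include all derivatives of the $Q$'s, are $\simeq0$ by induction. Only derivatives of (A.2), of (A.3) and of $\partial\partial\Phi$ remain.

Start with the forms. By (A.2), every positive-weight jet of level $n$ obtained by differentiating one of

$$\partial_uF_I,\quad\partial_vF_I,\quad\partial_uF_{uvI},\quad\partial_vF_{uvI},\quad\partial_uF_{vI},\quad\partial_vF_{uI}$$

is $\simeq0$. Just two kinds of jet are not of this type. One is $\partial_u^{n-1}F_{uI}$, which has negative weight. The other is $\partial_v^{n-1}F_{vI}$, which already has the form (B.1). This settles the forms, including $d\Phi$, so the $\partial\partial\Phi$ terms may now be dropped.

By (A.3), the same conclusion holds for the derivatives of $\partial_u\partial_vh_{ij}$, $\partial_u^2G_{vi}$ and $\partial_u\partial_vG_{vi}$, and then for those of $\partial_u^2G_{vv}$. The remaining metric jets are as follows:

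- $\partial_u^nh_{ij}$ has negative weight.
- $\partial_v^nh_{ij}$ has the form (B.1).
- $\partial_v^nG_{vi}$, $\partial_v^nG_{vv}$ and $\partial_v^{n-1}\partial_uG_{vv}$ vanish on $\mathcal N$.

This proves (B.1).

We now prove (I). If (2.4) holds, then (2.10) also gives $\partial_vF_I=0$. The pulled-back fields then have no $dv$ components and do not depend on $v$, so the two sides match for every $f$.

Conversely, suppose that they match. Near a generator on which the leading coefficient of $f$ is non-zero, we use $v/|f|$ as affine parameter, together with the associated coordinates (2.1). The conditions (2.4) are insensitive to this change. Matching now says that $h_{ij}$, the scalars and the $F^A_{vI}$ have period one in $v$.

Assume that $Y=O(\alpha'^N)$, which is trivially true for $N=0$. By (B.1), every quantity of positive weight is then $O(\alpha'^N)$. Expand $P_{vv}\in\mathcal A_2$ as in (B.1).

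A term with $a=0$ has $c\in\mathcal A_1$, and is therefore $O(\alpha'^{2N})$. In a term with $a\geq1$, the factor $\partial_v^a\partial_x^\gamma Y$ is $O(\alpha'^N)$ and is periodic with zero mean. Its coefficient satisfies $\partial_v^ac\in\mathcal A_1$, so $c$ is a polynomial in $v$ up to $O(\alpha'^N)$. Consequently (A.1) takes the form

$$K_{ij}K^{ij}+Q_{vv}=\sum_jv^j\,\pi_j(v,x)+O(\alpha'^{2N+1}), \tag{B.2}$$

where the sum is finite and each $\pi_j$ is periodic with zero mean.

The left-hand side is periodic. Evaluate (B.2) at $v+m$ for all integers $m$. A polynomial in $m$ that is constant has no higher coefficients, so $\pi_j=O(\alpha'^{2N+1})$ for $j\geq1$. The mean of the left-hand side over a period is therefore $O(\alpha'^{2N+1})$.

Its coefficient at order $\alpha'^{2N}$ is a positive definite form in the order-$\alpha'^N$ coefficients of all the $Y$ other than $\partial_v\Phi$. These coefficients must vanish. Equation (A.1) now gives $\partial_v^2\Phi=O(\alpha'^{N+1})$, and the periodicity of $\Phi$ gives $\partial_v\Phi=O(\alpha'^{N+1})$.

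Thus $Y=O(\alpha'^{N+1})$. By induction $Y=0$ on a dense set of generators, and by continuity on all of $\mathcal N$.

## Appendix C. The shift operator from the entropy

Denote the mixed derivative of $S$ in (2.9) by $\mathcal H(p,f)$. It is bilinear in $p$ and $f$. Only compactly supported variations of $S$ will occur, so $\Sigma$ need not be compact.

We first reduce the problem to a boost-invariant background. The coefficients of $\mathcal D$ are polynomials of weight zero in the jets at $u=v=0$, by (2.14). The same is true for $\mathcal H$, by covariance under $u\to\kappa u$, $v\to v/\kappa$. In view of (2.10), such polynomials depend only on the jets of weight zero.

In the Taylor series of each field in $u$ and $v$, keep only the terms whose coefficients are jets of weight zero. Each component becomes a power of $u$ or of $v$ times a series in $uv$, which we sum using Borel's lemma. The new fields are smooth, boost-invariant and of the form (2.1), and they have the same $\mathcal D$ and $\mathcal H$.

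They also solve the field equations to infinite order on $uv=0$. Indeed, the weight-zero jets of the equations at $u=v=0$ are unchanged, and the others vanish by symmetry. Boost invariance extends this along $uv=0$. We work with these fields from now on. On $v=0$ the measure $e^\Phi\sqrt h$ is independent of $u$, and $\mathcal C_m=u^m\hat{\mathcal C}_m$ holds exactly.

Boost invariance gives $S[sp,tf]=S[p,stf]$ for $s>0$. Hence $S[p,0]$ is independent of $p$, and

$$\partial_tS[sp,tf]\big|_{t=0}=s\,\mathcal H(p,f). \tag{C.1}$$

Now perturb the metric by $-2tf(x)\rho(u)du^2$, where $\rho$ is smooth, is supported in $[1,2]$ and has unit integral. From $u=v=0$ launch the null geodesics with initial tangent $a(x)\partial_u$, where $a>0$ is arbitrary, and let $\lambda$ be their affine parameter. At $t=0$ they are $u=\lambda a$, $v=0$.

For small $t$ and bounded $\lambda$ they rule a null hypersurface $v=t\,w(u,x)+O(t^2)$. The background has $G^{v\mu}=\delta^\mu_u$, and the perturbation gives $\delta G^{vv}=2tf\rho$. The hypersurface is therefore null to first order when

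$$\partial_uw=f\rho . \tag{C.2}$$

Thus $w=0$ for $u<1$, and $w=f$ for $u>2$.

Let $\sigma(\lambda)$ be the $t$-derivative, at $t=0$, of $S$ on the cut of constant $\lambda$. For small $\lambda$ it vanishes. For large $\lambda$ the cut lies in the unperturbed geometry, at $u=\lambda a+O(t)$ and $v=tf+O(t^2)$. The $O(t)$ displacement within $v=0$ does not change $S$. By (C.1), therefore, $\sigma=\lambda\,\mathcal H(a,f)$ for large $\lambda$.

The hypersurface $v=0$ is part of a bifurcate Killing horizon, so the terms omitted in (2.8) are $O(t^2)$. The background $E_{\mu\nu}$ vanishes there together with its derivatives. Differentiating (2.8) with respect to $t$ and using (2.13), we obtain

$$\sigma''(\lambda)=2\int_\Sigma e^\Phi\sqrt h\;a^2\sum_m\big[u^m\rho^{(m)}(u)\big]_{u=\lambda a}\;\hat{\mathcal C}_mf . \tag{C.3}$$

Integrate this from $\lambda=0$ to a large value, using $a\,d\lambda=du$ and $\int u^m\rho^{(m)}du=(-1)^mm!$. With (2.14) the result is

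$$\mathcal H(a,f)=-\int_\Sigma e^\Phi\sqrt h\;a\,\mathcal Df . \tag{C.4}$$

Every $p$ is a difference of two positive functions, so (2.9) follows.

## References

[1] P.C. Aichelburg and R.U. Sexl, Gen. Rel. Grav. **2** (1971) 303.

[2] R. Penrose, in *General Relativity: Papers in Honour of J.L. Synge* (Clarendon, Oxford, 1972) 101; T. Dray and G. 't Hooft, Nucl. Phys. **B253** (1985) 173.

[3] K. Sfetsos, Nucl. Phys. **B436** (1995) 721.

[4] Y. BenTov and J. Swearngin, "Gravitational shockwaves on rotating black holes", arXiv:1706.03430.

[5] C. Barrabès and W. Israel, Phys. Rev. **D43** (1991) 1129; M. Blau and M. O'Loughlin, arXiv:1512.02858 and arXiv:1604.01181.

[6] D. Amati and C. Klimčík, Phys. Lett. **B219** (1989) 443; G.T. Horowitz and A.R. Steif, Phys. Rev. Lett. **64** (1990) 260.

[7] G.T. Horowitz and N. Itzhaki, JHEP **02** (1999) 010.

[8] K. Sfetsos, "Stochastic tachyon fluctuations, marginal deformations and shock waves in string theory", hep-th/9412065.

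[9] S.H. Shenker and D. Stanford, arXiv:1306.0622 and arXiv:1412.6087.

[10] X. Dong, D. Wang, W.W. Weng and C.-H. Wu, "A tale of two butterflies: an exact equivalence in higher-derivative gravity", arXiv:2203.06189.

[11] M. Mezei and D. Stanford, "On entanglement spreading in chaotic systems", arXiv:1608.05101.

[12] W.Z. Chua, T. Hartman and W.W. Weng, "Replica manifolds, pole skipping, and the butterfly effect", arXiv:2504.08139.

[13] F. Deng, X.-S. Wang and J.-q. Wu, arXiv:2512.04498.

[14] J. Lewandowski, Class. Quantum Grav. **17** (2000) L53.

[15] A.C. Wall, "A second law for higher curvature gravity", arXiv:1504.08040.

[16] S. Bhattacharyya et al., "An entropy current and the second law in higher derivative theories of gravity", arXiv:2105.06455.

[17] S. Hollands, Á.D. Kovács and H.S. Reall, "The second law of black hole mechanics in effective field theory", arXiv:2205.15341.

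[18] I. Davies and H.S. Reall, arXiv:2212.09777; I. Davies, arXiv:2401.13075.

[19] C.G. Callan, D. Friedan, E.J. Martinec and M.J. Perry, Nucl. Phys. **B262** (1985) 593.

[20] R.A. Isaacson, Phys. Rev. **166** (1968) 1272.

[21] L. Andersson, M. Mars and W. Simon, Phys. Rev. Lett. **95** (2005) 111102.

[22] R.R. Metsaev and A.A. Tseytlin, Nucl. Phys. **B293** (1987) 385.

[23] T. Jacobson and R.C. Myers, Phys. Rev. Lett. **70** (1993) 3684.

[24] X. Dong, "Holographic entanglement entropy for general higher derivative gravity", arXiv:1310.5713.
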